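\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\title{Congruences modulo $p^4$ for sums of $\binom{2k}k^2\binom{3k}km^{-k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $p>3$ we determine $\sum_{k=0}^{p-1}\binom{2k}k^2\binom{3k}km^{-k}$ modulo $p^4$ in terms of the Frobenius matrix and the Bernoulli--Hurwitz numbers of an elliptic curve. The curve may be ordinary or supersingular and need not have complex multiplication. At CM points this refines the conjectures of Z.W. Sun and Z.H. Sun and the congruences modulo $p^3$ of Beukers' type. For split primes the new term is a value of the $p$-adic Eisenstein series of weight $-2$. We also prove eight conjectures of Z.H. Sun on Legendre polynomials.
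\end{abstract}
\maketitle

\section{Introduction}

Throughout, $p>3$ is a prime, $\Z_p$ is the ring of $p$-adic integers, $W=W(\overline{\mathbb F}_p)$, and $\varphi$ is the Frobenius automorphism of $W$. We write $\Gamma_p$ for Morita's gamma function and $P=P_{[p/3]}$ for the Legendre polynomial of degree $[p/3]$. Put
\[
A_k=\binom{2k}k^2\binom{3k}k,\qquad S_n(m)=\sum_{k=0}^{n-1}\frac{A_k}{m^k},\qquad t=\sqrt{1-108/m}.
\]

Rodriguez-Villegas \cite{RV} predicted the value of $S_p(108)$ modulo $p^2$, and Mortenson \cite{Mo} and Z.W. Sun \cite{Su2} confirmed it. Conjectures modulo $p^2$ for other special $m$ appear in \cite{Su1,S2}. For a general $p$-adic unit $m$, Z.H. Sun \cite[Theorem 4.1]{S1} proved
\begin{equation}\label{sun}
S_p(m)\equiv P(t)^2\pmod p,\qquad p\mid P(t)\ \Longrightarrow\ p^2\mid S_p(m).
\end{equation}
He later proposed refinements modulo $p^3$ for sums of this kind \cite{S3}. For a class of series parametrized by modular forms of weight $2$, Beukers \cite{B} showed that the truncated sum at a CM point is congruent modulo $p^3$ to a unit root, for suitable split primes. Sun and Ye \cite{SY} deduced many of the conjectures from this; see also \cite{S4}. Long and Ramakrishna \cite{LR} obtained congruences modulo $p^3$ that include inert primes for sums of $\binom{2k}k^3$. We know of no earlier evaluation of $S_p(m)$ modulo $p^4$.

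To state ours, consider the curve
\[
C_t:\quad Y^2=4X^3+\frac{4t-5}{12}X-\frac{2t^2-14t+11}{216},
\]
which is the twist by $-3$ of the curve used in \cite{S1}. Define its Bernoulli--Hurwitz numbers $h_k(t)\in\Q[t]$ by $h_2=0$ and by the expansion of its Weierstrass function,
\[
\wp(\zeta)=\frac1{\zeta^2}+2\sum_{k\ge4}h_k(t)\frac{\zeta^{k-2}}{(k-2)!}.
\]
Set
\[
H_p(t)=30\Bigl(h_{p-3}(t)+\ls p3h_{p-3}(-t)\Bigr).
\]
Thus $H_5=0$, $H_7=\frac54$ and $H_{11}=-5t$.

Suppose that $m\in\Z_p^\times$ and $t\in W$. The second condition holds whenever $p\nmid m-108$, and also for $m=108$. The forms $\omega=dX/Y$ and $\eta=(X+\frac{1-2t}{12})\omega$ are a basis of $H^1_{\rm dR}(C_t/W)$. Write the crystalline Frobenius $\Phi$ as
\begin{equation}\label{frob}
\Phi\omega=p(\rho\,\omega+\beta\eta),\qquad \Phi\eta=\gamma\omega+\alpha\eta .
\end{equation}
Here $\alpha\equiv P(t)\pmod p$. We prove that
\begin{equation}\label{main}
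S_p(m)\equiv\alpha^2-\frac{6p^2\beta^2}m+\frac{12p^3}m\Lambda_0\pmod{p^4},
\end{equation}
where
\begin{equation}\label{lam}
\Lambda_0\equiv
\begin{cases}
\dfrac{H_p(t)+\beta^3t^p/6}{P(t)}\pmod p&\text{if }p\nmid P(t),\\[3mm]
\dfrac{H_p'(t)}{P'(t)}+3\rho H_p(t)\pmod p&\text{if }p\mid P(t).
\end{cases}
\end{equation}
For these $m$, both parts of \eqref{sun} follow from \eqref{main} modulo $p^2$. The congruence \eqref{main} comes from an exact identity for $S_{np}(m)$, valid for all $n\ge1$ (Theorem \ref{T41}).

We work out \eqref{main} for the thirteen CM values
\[
m=8,\ 64,\ 108,\ -192,\ -27,\ 216,\ 1458,\ -12^3,\ 15^3,\ -8640,\ -48^3,\ -326592,\ -300^3 .
\]
For example, the sum of Rodriguez-Villegas satisfies, modulo $p^4$,
\[
S_p(108)\equiv
\begin{cases}
4x^2-2p-\dfrac{p^2}{4x^2-2p}+\dfrac{p^3H_p(0)}{9P(0)}&\text{if }p=x^2+3y^2,\\[3mm]
-\dfrac{\sqrt[3]4}{18}\,p^2\,\Gamma_p\bigl(\tfrac13\bigr)^6+\dfrac{p^3H_p'(0)}{9P'(0)}&\text{if }p\equiv2\pmod3,
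\end{cases}
\]
where $\sqrt[3]4$ is taken in $\Z_p$. The new term can also cancel between two sums. For $p=x^2+15y^2$ we obtain
\[
2S_p(-27)+25S_p(15^3)\equiv27\Bigl(4x^2-2p-\frac{p^2}{4x^2-2p}\Bigr)\pmod{p^4}.
\]

Several earlier ideas enter the proof. Splitting the summation index modulo $p$ to produce a Frobenius structure goes back to Dwork \cite{D}, and the role of the expansion of $\Gamma_p$ is explained in \cite{BV}. Frobenius structures on extensions of hypergeometric equations, and their expected link with $p$-adic $L$-values, are studied in \cite{A,AH}. The Eichler integral in Lemma \ref{L21} is familiar from work on Mahler measures \cite{Ro}. Lifting Frobenius at CM points to obtain supercongruences is an idea of Coster and Van Hamme \cite{CV}, used also in \cite{B}.

\section{A general congruence modulo $p^4$}

In this section $x$ is a variable, and
\[
t=1-54x,\qquad z=x(1-27x),\qquad \theta=z\frac d{dz},\qquad \delta=z\frac d{dx}=t\theta .
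\]
Thus $t^2=1-108z$. Put
\[
F_n=\sum_{k<n}A_kz^k,\qquad T=\sum_{k<p}\binom{2k}k\binom{3k}kx^k,\qquad a=\sum_{k\ge0}\binom{2k}k\binom{3k}kx^k .
\]
The hypergeometric equation for $a$ reads $\delta^2a=6za$.

Let $G_k=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n$, let $E_k$ be its multiple with constant term $1$, and let $\partial=q\,d/dq$. We use Ramanujan's cubic theory \cite{BBG}. If
\[
x=\frac{\xi}{1+27\xi},\qquad \xi=q\prod_{n\ge1}(1+q^n+q^{2n})^{12},
\]
then $a=\sum_{i,j\in\Z}q^{i^2+ij+j^2}$, $\partial x=a^2z$, and
\begin{equation}\label{eis}
\begin{aligned}
E_4(q)&=(5-4t)a^4,&E_6(q)&=-(2t^2-14t+11)a^6,\\
9E_4(q^3)&=(5+4t)a^4,&27E_6(q^3)&=(2t^2+14t+11)a^6.
\end{aligned}
\end{equation}
So $\partial=a^2\delta$ and $W[[x]]=W[[z]]=W[[q]]$. The substitution $X_c=a^2X$, $Y_c=a^3Y$ turns $C_t$ into the Tate curve $Y_c^2=4X_c^3-\frac{E_4}{12}X_c+\frac{E_6}{216}$. For even $k\ge4$ it follows that
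\begin{equation}\label{hk}
a^kh_k(t)=G_k(q),\qquad a^kh_k(-t)=(-3)^{k/2}G_k(q^3).
\end{equation}
In particular $h_k\in\Z_p[t]$ if $p-1\nmid k$.

Let $\cB=W[1/p][[q]][\log q]$. Define
\[
L=\theta^3-6z(2\theta+1)(3\theta+1)(3\theta+2),\qquad
A_k(\ep)=\frac{(2\ep+1)_{2k}(3\ep+1)_{3k}}{(\ep+1)_k^5},
\]
and define $y_j\in\cB$ by $\sum_{k\ge0}A_k(\ep)z^{k+\ep}=\sum_{j\ge0}y_j\ep^j$. By telescoping, $L$ sends this series to $\ep^3z^\ep$, and
\begin{equation}\label{L}
Ly_0=Ly_1=Ly_2=0,\qquad Ly_3=1,\qquad LF_n=-n^3A_nz^n .
\end{equation}

\begin{lemma}\label{L21}
We have $y_j=a^2(\log q)^j/j!$ for $j\le2$ and $y_3=a^2\psi$, where
\[
\psi=\frac{(\log q)^3}6+10\sum_{n\ge1}\sigma_{-3}(n)(q^{3n}-3q^n).
\]
Moreover $\partial^3\psi=ta^4$.
\end{lemma}

\begin{proof}
Expanding gives $tL=\delta^3-24z\delta-12tz$. This is the symmetric square of $\delta^2-6z$, which has the solutions $a$ and $a\log q$. Comparing kernels and leading coefficients, we get $L(a^2f)=\partial^3f/(ta^4)$. By \eqref{eis},
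\[
\partial^3\psi=\tfrac18\bigl(9E_4(q^3)-E_4(q)\bigr)=ta^4 .
\]
So the proposed expressions satisfy \eqref{L}. They agree with the $y_j$ modulo $q\cB$, and $L$ is injective on $q\cB$.
\end{proof}

Let $\cR\subset\cR_1\subset\cS$ be the $p$-adic completions of $W[x,1/z]$, $W[x,1/(zP(t))]$ and $W((q))$. These inclusions remain injective modulo $p$. Hence $\cR$ and $\cR_1$ are closed in $\cS$, and congruences in them can be checked in $\cS$. For a $p$-adically complete ring $M$, let $M\langle\nu\rangle$ be the ring of power series in $\nu$ whose coefficients tend to $0$.

Fix $c\in1+pW$. Let $\sigma$ be the lift of Frobenius on $\cR$, $\cR_1$ and $\cS$ that equals $\varphi$ on $W$ and has $x^\sigma=cx^p$. Then
\[
q^\sigma=q^pe^{p\lambda},\qquad z^\sigma=z^pe^{p\ell}\qquad\text{with }\lambda,\ell\in W[[q]].
\]
We let $\sigma$ act on $\cB$ by $(\log q)^\sigma=p\log q+p\lambda$, so that $(\log z)^\sigma=p\log z+p\ell$.

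The discriminant of $C_t$ is $x(1-27x)^3$, so $C_t$ is an elliptic curve over $\cR$. The $\sigma$-linear Frobenius on $H^1_{\rm dR}(C_t/\cR)$ defines $\alpha,\beta,\gamma,\rho\in\cR$ by \eqref{frob}.

\begin{lemma}\label{L22}
We have $\alpha\rho-\beta\gamma=1$, $\beta=\lambda aa^\sigma$, and
\begin{equation}\label{arel}
a=\alpha a^\sigma-p\beta(\delta a)^\sigma,\qquad \delta a=-\gamma a^\sigma+p\rho(\delta a)^\sigma .
\end{equation}
Furthermore
\begin{equation}\label{der}
\alpha\equiv\frac a{a^\sigma}\equiv a^{1-p}\equiv P(t)\pmod p,\qquad
\delta\alpha\equiv-\gamma\pmod{p^2},\qquad \delta\beta+\rho\in\alpha\cR .
\end{equation}
\end{lemma}

\begin{proof}
On the Tate curve put $\omega_c=dX_c/Y_c$ and $\eta_c=(X_c-E_2/12)\omega_c$. By \cite[Appendices 1 and 2]{K1}, the Gauss--Manin connection satisfies $\nabla_\partial\omega_c=\eta_c$ and $\nabla_\partial\eta_c=0$, and the Frobenius for the lift $q\mapsto q^p$ sends $\omega_c,\eta_c$ to $p\omega_c,\eta_c$. Taylor's formula for a change of lift gives, for our $\sigma$,
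\[
\Phi\omega_c=p(\omega_c+\lambda\eta_c),\qquad\Phi\eta_c=\eta_c .
\]
The logarithmic derivative of $\Delta=a^{12}x(1-27x)^3$ is $E_2=12\,\partial a/a+(2t-1)a^2$. Hence
\[
\omega=a\omega_c,\qquad \eta=(\delta a)\omega_c+a^{-1}\eta_c .
\]
Changing basis, we find
\[
\beta=\lambda aa^\sigma,\qquad \rho=a^\sigma\Bigl(\frac1a-\lambda\,\delta a\Bigr),\qquad
\alpha=\frac{a+p\beta(\delta a)^\sigma}{a^\sigma},\qquad
\gamma=\frac{p\rho(\delta a)^\sigma-\delta a}{a^\sigma}.
\]
This proves \eqref{arel} and $\alpha\rho-\beta\gamma=1$.

Lucas' theorem gives $a\equiv Ta^\sigma\pmod p$, and $T\equiv P(t)\pmod p$ by \cite[(1.4)]{S1}. This proves the first part of \eqref{der}.

Finally, $\nabla_\delta\omega=\eta$ and $\nabla_\delta\eta=6z\omega$. Since $\Phi$ is horizontal, $\nabla_\delta\Phi=p\chi\Phi\nabla_\delta$ with $\chi=\delta(x^\sigma)/(pz^\sigma)\in\cR$. Apply this to $\omega$ and to $\eta$, and compare the coefficients of $\eta$. The result is $\rho+\delta\beta=\chi\alpha$ and $\gamma+\delta\alpha=6p^2\chi z^\sigma\beta$.
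\end{proof}

For odd $j\ge3$ let $b_j=\lim_{r\to\infty}B_{(p-1)p^r+1-j}\in\Q_p$. By the von Staudt--Clausen theorem, $pb_j\in\Z_p$ and $b_3\in\Z_p$.

\begin{lemma}\label{L23}
The function $g(\nu)=\Gamma_p(2p\nu)\Gamma_p(3p\nu)/\Gamma_p(p\nu)^5$ on $\Z_p$ lies in $1-5b_3p^3\nu^3+p^4\nu^4\Z_p\langle\nu\rangle$. For $k\ge0$ and $0\le r<p$ we have, in $\Q_p[[\ep]]$,
\begin{equation}\label{split}
A_k(\ep)\,g(k+\ep)\,A_r(pk+p\ep)=g(\ep)\,A_{pk+r}(p\ep).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in p\Z_p$ one has $\log\Gamma_p(u)=\Gamma_p'(0)u-\sum_{j\ge3\text{ odd}}\frac{b_ju^j}{j(j-1)}$; see \cite[Chapter VII, \S1.5]{R}. Therefore
\[
\log g(\nu)=-\sum_{j\ge3\text{ odd}}\frac{2^j+3^j-5}{j(j-1)}\,b_jp^j\nu^j .
\]
The fraction equals $5$ for $j=3$ and $27/2$ for $j=5$. For $j\ge7$ the coefficient of $\nu^j$ has valuation at least $j-1-\log j/\log p>4$. This proves the first claim.

For an integer $i\ge0$ we have $A_k(i)=A_{k+i}/A_i$ and $g(i)=A_{pi}/A_i$. So at $\ep=i$ both sides of \eqref{split} equal $A_{p(k+i)+r}/A_i$. After clearing denominators both sides lie in $\Z_p\langle\ep\rangle$, and they coincide by Strassman's theorem.
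\end{proof}

For $y\in\cB$ define
\[
R(y)=\alpha^2y^\sigma-p\alpha\beta(\delta y)^\sigma+p^2\beta^2\bigl(\tfrac12\delta^2y-6zy\bigr)^\sigma .
\]
This makes sense because $\alpha,\beta\in W[[q]]$ by Lemma \ref{L22}.

\begin{theorem}\label{T21}
There is a series $\Lambda(\nu)=\sum_i\Lambda_i\nu^i\in\cR\langle\nu\rangle$, with $p\mid\Lambda_i$ for $i\ge1$, such that for all $n\ge1$,
\begin{equation}\label{exact}
F_{np}=R(F_n)+(np)^3A_n(z^\sigma)^n\Lambda(n).
\end{equation}
Its constant term satisfies
\begin{equation}\label{const}
p^3\Lambda_0=R(y_3)-p^3(y_3-5b_3y_0).
\end{equation}
\end{theorem}

\begin{proof}
Put
\[
\Pi(\nu)=e^{-p\ell\nu}g(\nu)\sum_{r=0}^{p-1}A_r(p\nu)z^r=\sum_{j\ge0}\Pi_j\nu^j .
\]
For $r<p$ we have $A_r(\nu)\in\Z_p[[\nu]]$, and $p^4\mid p^j/j!$ for $j\ge4$. With Lemma \ref{L23} this gives $\Pi_j\in p^{\min(j,4)}W[[q]]$ and $\Pi_j\to0$.

For $y\in\cB$ set $U(y)=\sum_j\Pi_j(\theta^jy)^\sigma$. Modulo any power of $q$, the element $y$ has bounded denominators, and $\theta$ and $\sigma$ preserve $W[[q]][\log q]$. So this sum, and its rearrangement below, converge coefficientwise. By construction,
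\[
U(z^{k+\ep})=g(k+\ep)\sum_{r=0}^{p-1}A_r(pk+p\ep)z^{pk+r+p\ep}.
\]
Multiply by $A_k(\ep)$, sum over $k$ and use \eqref{split}. We obtain
\begin{equation}\label{U}
U(F_n)=F_{np},\qquad U(y_j)=p^jy_j\quad(j\le2),\qquad U(y_3)=p^3(y_3-5b_3y_0).
\end{equation}

The leading coefficient $t^2$ of $L$ is a unit of $W[[q]]$. So we can divide on the right: $\theta^j=M_j+N_jL$, where $M_j,N_j\in W[[q]][\theta]$ and $M_j$ has order at most $2$. Here $N_0=N_1=N_2=0$ and $N_3=t^{-2}$. Substituting this into $U$ gives
\begin{equation}\label{div}
U(y)=\sum_{i=0}^2r_i(\theta^iy)^\sigma-p^3\sum_{i\ge0}\Lambda_i(\theta^iLy)^\sigma
\end{equation}
with $r_i,\Lambda_i\in W[[q]]$ and $\Lambda_i\to0$. For $i\ge1$ only the terms with $j\ge4$ contribute to $\Lambda_i$, so $p\mid\Lambda_i$.

We claim that the first sum in \eqref{div} is $R(y)$. Since the Wronskian of $y_0,y_1,y_2$ is nonzero, it suffices by \eqref{U} to show that $R(y_j)=p^jy_j$ for $j\le2$. If $f_1,f_2$ are solutions of $\delta^2f=6zf$, then
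\[
R(f_1f_2)=\bigl(\alpha f_1^\sigma-p\beta(\delta f_1)^\sigma\bigr)\bigl(\alpha f_2^\sigma-p\beta(\delta f_2)^\sigma\bigr).
\]
By Lemma \ref{L22}, the map $f\mapsto\alpha f^\sigma-p\beta(\delta f)^\sigma$ fixes $a$ and sends $a\log q$ to $a(\log q)^\sigma-p\beta/a^\sigma=pa\log q$. The claim follows from Lemma \ref{L21}.

Taking $y=F_n$ and $y=y_3$ in \eqref{div}, and using \eqref{L} and \eqref{U}, we get \eqref{exact} and \eqref{const}.

It remains to show that $\Lambda_i\in\cR$. By \eqref{exact}, $\Lambda(n)\in\cR[1/p]\cap\cS=\cR$ for all $n\ge1$. If $\Lambda_0,\dots,\Lambda_{i-1}\in\cR$, then likewise $n^{-i}\bigl(\Lambda(n)-\sum_{j<i}\Lambda_jn^j\bigr)\in\cR$. For $n=p^r$ and $r\to\infty$ this tends to $\Lambda_i$, and $\cR$ is closed.
\end{proof}

\begin{theorem}\label{T22}
Let $k_r=(p-1)p^r-2$. The limit
\[
\Xi(t)=30\lim_{r\to\infty}\frac{h_{k_r}(t)+\ls p3h_{k_r}(-t)}{P(t)^{p^r}}
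\]
exists in $\cR_1$, and $\Lambda_0-\Xi(t)\in\beta^3\cR_1$. Moreover
\begin{equation}\label{key}
P(t)\Lambda_0\equiv H_p(t)+\tfrac16\beta^3t^p\pmod{p\cR}.
\end{equation}
\end{theorem}

\begin{proof}
Let
\[
G^*(q)=\frac{b_3}4+\sum_{n\ge1}\ \sum_{d\mid n,\ p\nmid d}d^{-3}q^n
\]
be Serre's $p$-adic Eisenstein series of weight $-2$ \cite{Se}. Suppose $k_r\ge4$. Modulo $p^{r+1}$ we have $G_{k_r}\equiv G^*$ by Kummer's congruences, $P(t)^{-p^r}\equiv a^{k_r+2}$ by \eqref{der}, and $(-3)^{k_r/2}\equiv-\frac13\ls p3$. By \eqref{hk} the limit exists, and
\begin{equation}\label{Xi}
\Xi(t)=10a^2\bigl(3G^*(q)-G^*(q^3)\bigr)\equiv\frac{H_p(t)}{P(t)}\pmod p .
\end{equation}
For $p\ge7$ the last congruence is the case $r=0$. For $p=5$ both of its sides vanish modulo $5$.

Next, for $f\in\cB$ we have
\[
R(a^2f)=a^2\sum_{j=0}^2\frac{(-p\lambda)^j}{j!}(\partial^jf)^\sigma,
\]
because both sides have order at most $2$ and agree for $f=1,\log q,(\log q)^2$. Taylor's formula gives $\psi(q^p)=\sum_{j\ge0}\frac{(-p\lambda)^j}{j!}(\partial^j\psi)^\sigma$. From the definition of $\psi$,
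\[
\psi(q)-5b_3-p^{-3}\psi(q^p)=10\bigl(G^*(q^3)-3G^*(q)\bigr).
\]
Insert these three formulas into \eqref{const}, with $y_3=a^2\psi$. We obtain
\begin{equation}\label{series}
\Lambda_0=\Xi(t)-\sum_{j\ge3}\frac{p^{j-3}}{j!}\,(-\lambda)^ja^2\bigl(\partial^{j-3}(ta^4)\bigr)^\sigma .
\end{equation}
The terms with $j\ge4$ are divisible by $p$. Since $\lambda=\beta/(aa^\sigma)$, the term $j=3$ contributes $\beta^3t^\sigma a^\sigma/(6a)$. Together with \eqref{der} and \eqref{Xi}, this proves \eqref{key}.

By \eqref{arel}, $\delta a/a$ is a fixed point of $f\mapsto(-\gamma+p\rho f^\sigma)/(\alpha-p\beta f^\sigma)$. This map is a $p$-adic contraction of $\cS$ and preserves $\cR_1$. Hence $\delta a/a\in\cR_1$, and then $a/a^\sigma\in\cR_1^\times$ by \eqref{arel}. By induction, $\partial^{j-3}(ta^4)\in a^{2j-2}\cR_1$. So the $j$th term of \eqref{series} lies in $\frac{p^{j-3}}{j!}\beta^j(a^\sigma/a)^{j-2}\cR_1$, and $\Lambda_0-\Xi(t)\in\beta^3\cR_1$.
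\end{proof}

\begin{corollary}\label{C21}
We have $\alpha\equiv T$ and $\gamma\equiv-\delta T\pmod{p^2\cR}$.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.1]{S1}, $F_p\equiv T^2\pmod{p^2}$. By \eqref{exact}, $F_p\equiv\alpha^2\pmod{p^2}$. Since $T+\alpha\equiv2P(t)\pmod p$, the element $T+\alpha$ is a unit of $\cS$, and so $\alpha\equiv T\pmod{p^2}$. Now apply \eqref{der}.
\end{proof}

\section{Congruences for $P_{[p/3]}(t)$ at CM points}

Fix an embedding of $\overline\Q\subset\mathbb C$ into $\overline\Q_p$. For complex $t\ne\pm1$ let $\Omega_t$ be the period lattice of $(C_t,\omega)$. Write $t=t(\tau)$ with $q=e^{2\pi i\tau}$. By \eqref{eis},
\[
\Omega_t=2\pi i\,a(\tau)(\Z+\Z\tau),\qquad \Omega_{-t}=\frac{2\pi i\,a(\tau)}{\sqrt{-3}}(\Z+3\Z\tau).
\]
So $\sqrt{-3}\,\Omega_t$ has index $3$ in $\Omega_{-t}$. We consider the following pairs $(m,D)$:
\begin{equation}\label{table}
\begin{gathered}
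(8,8),\ (64,11),\ (108,12),\ (-192,27);\\
(-27,15),\ (216,24),\ (1458,48),\ (-12^3,51),\ (15^3,60),\\
(-8640,75),\ (-48^3,123),\ (-326592,147),\ (-300^3,267).
\end{gathered}
\end{equation}
The order $\mathcal O$ of discriminant $-D$ has class number $1$ for the first four pairs. For the last nine it has class number $2$, and $3\,\|\,D$. In all cases $t\in W$ if $p\nmid mD$.

\begin{lemma}\label{L31}
For each pair in \eqref{table} we have $\operatorname{End}C_t=\mathcal O$, except that $C_{5/4}$ has $j=0$. For the last nine pairs, let $e\in\{0,1\}$ satisfy $e\equiv D\pmod2$, and let $\tau=(3e+\sqrt{-D})/6$. Then $t(\tau)$ is the positive square root of $1-108/m$.
\end{lemma}

\begin{proof}
We have $j(C_t)=432(5-4t)^3/((1-t)(1+t)^3)$. Hence $j(C_t)$ and $j(C_{-t})$ are the roots of
\[
J^2-(m^3-126m^2+2944m)J+m(m+192)^3 .
\]
For $m=8,64,108$ this has the double root $8000$, $-32768$, $54000$ respectively. For $m=-192$ its roots are $0$ and $-12288000$. For the last nine pairs it is the known class polynomial of discriminant $-D$; for instance $m=-27$ gives $J^2+191025J-121287375$. This proves the first claim.

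In the last nine cases $\tau$ is a root of the primitive polynomial $3\tau^2-3e\tau+N$, where $N=(9e+D)/12$. The principal form does not represent $3$, so $j(\tau)$ and $j(3\tau)$ are the two roots of the class polynomial. Also $q$ is real with $|q|<0.02$, whence $27|\xi|<1$ and $t(\tau)=(1-27\xi)/(1+27\xi)>0$. In each case $|j(\tau)+j(3\tau)|>10^5$. The cubic $m^3-126m^2+2944m$ takes such a value only once on $\mathbb R$, so $108/(1-t(\tau)^2)=m$.
\end{proof}

The endomorphism $\sqrt{-D}$ of $C_t$ has two eigenlines in $H^1_{\rm dR}$. One is spanned by $\omega$. The other is spanned by $\eta-s\omega$, where $s$ is an algebraic number independent of $p$. For $p\nmid mD$ the two eigenvalues are distinct modulo $p$, so $s\in W$.

\begin{theorem}\label{T31}
Let $(m,D)$ be in \eqref{table} and $p\nmid mD$.

{\rm(i)} If $\ls{-D}p=-1$, then $\rho=-s\beta$ and $\alpha=p\varphi(s)\beta$. In particular $p\mid P(t)$.

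{\rm(ii)} Let $\ls{-D}p=1$, and take $t=-\frac54$ if $m=-192$. Then $\beta=0$, and there are integers $u,v$ with
\[
\begin{aligned}
\alpha&=\frac{u+v\sqrt{-D}}2,&4p&=u^2+Dv^2&&\text{if }t\in\Z_p,\\
\alpha&=\frac{3u+v\sqrt{-D}}{2\sqrt{-3}},&4p&=3u^2+\frac D3v^2&&\text{if }t\notin\Z_p .
\end{aligned}
\]
For the last nine pairs, with $t>0$ and $\sqrt{D/3}>0$, we have
\[
P(t)\equiv
\begin{cases}
-\ls u3u\pmod p&\text{if }t\in\Z_p,\\[1mm]
\ls{vD/3}3\,v\sqrt{D/3}\pmod p&\text{if }t\notin\Z_p .
\end{cases}
\]
\end{theorem}

\begin{proof}
Put $x_0=(1-t)/54\in W^\times$ and take $c=\varphi(x_0)/x_0^p$ in Section 2. Evaluation at $x_0$ then carries $\sigma$ to $\varphi$. So the functions $\alpha,\beta,\gamma,\rho$ specialize to the entries in \eqref{frob}. In particular $\alpha\rho-\beta\gamma=1$ and $\alpha\equiv P(t)\pmod p$.

The map $\Phi$ is $\varphi$-linear and commutes with endomorphisms. If $\ls{-D}p=-1$, it therefore interchanges the two eigenlines. This is (i).

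If $\ls{-D}p=1$, then $\Phi$ preserves both lines, so $\beta=0$ and $\rho=1/\alpha$. As $\Phi$ preserves the Hodge filtration, the Frobenius isogeny lifts to $C_t\to C_{\varphi(t)}$ \cite[Chapter V]{Me}. The dual $V$ of this lift has degree $p$ and satisfies $V^*\omega=\alpha\omega$. Thus $\alpha\Omega_{\varphi(t)}$ has index $p$ in $\Omega_t$.

If $t\in\Z_p$, it follows that $\alpha$ is an element of $\mathcal O$ of norm $p$. Otherwise $\varphi(t)=-t$, we are in one of the last nine cases, and $\sqrt{-3}\,\alpha$ is an element of $\mathcal O$ of norm $3p$. This gives the stated forms of $\alpha$. Since $\bar\alpha=p/\alpha\equiv0\pmod p$, the number $P(t)$ is congruent to $\alpha+\bar\alpha$, which is $u$ or $v\sqrt{D/3}$ respectively.

It remains to fix the signs. The point $Z_t=\bigl(-\frac14,\frac{(1+t)\sqrt{-3}}{18}\bigr)$ of $C_t$ has order $3$. By continuity, letting $q\to0$, it corresponds to $\pm2\pi i\,a(\tau)/3$ with a sign independent of $\tau$. Frobenius sends $Z_t$ to $\ls p3Z_{\varphi(t)}$ modulo $p$, and reduction is injective on $3$-torsion. Hence $V(Z_{\varphi(t)})=Z_t$.

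Take $\tau$ and $N$ as in Lemma \ref{L31} and its proof. If $t\in\Z_p$, the last equation says that
\[
\alpha=\frac{u-3ev}2+3v\tau\in1+3(\Z+\Z\tau).
\]
So $u\equiv2\pmod3$. If $t\notin\Z_p$, we use the Fricke transformations $t(-\frac1{3\tau})=-t(\tau)$ and $a(-\frac1{3\tau})=-\sqrt{-3}\,\tau a(\tau)$. The equation now says that
\[
-\sqrt{-3}\,\alpha\tau=vN-\frac{3(u+ev)}2\,\tau\in1+3(\Z+\Z\tau).
\]
So $vD/3\equiv vN\equiv1\pmod3$.
\end{proof}

\begin{remark}
Since $\mathcal O^\times=\{\pm1\}$, the equations for $4p$ determine $u$ and $v$ up to sign. The cases $D=24$, $15$, $75$, $51$, $123$, $267$, $60$, $48$ of Theorem \ref{T31} prove Conjectures 4.1, 4.2, 4.4, 4.5, 4.6, 4.7, 4.10 and 4.12 of \cite{S1}, respectively. Several cases with $t\in\Z_p$ were proved in \cite{S1} using Ishii's work \cite{I}.
\end{remark}

\section{Congruences for $\sum_{k=0}^{p-1}\binom{2k}k^2\binom{3k}km^{-k}$ modulo $p^4$}

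\begin{theorem}\label{T41}
Let $m\in\Z_p^\times$ and $t=\sqrt{1-108/m}\in W$, and let $\alpha,\beta,\rho$ be given by \eqref{frob}. There is a series $\Lambda(\nu)\in\Lambda_0+p\nu W\langle\nu\rangle$, with $\Lambda_0\in W$ satisfying \eqref{lam}, such that for all $n\ge1$,
\[
S_{np}(m)=\sum_{k=0}^{n-1}\Bigl(\alpha^2-p\alpha\beta\varphi(t)k+p^2\beta^2\Bigl(\frac{t^2k^2}2-\frac{27k+6}m\Bigr)\Bigr)\frac{A_k}{m^k}+\frac{(np)^3A_n}{m^n}\Lambda(n).
\]
In particular, \eqref{main} holds.
\end{theorem}

\begin{proof}
Take $x_0=(1-t)/54$ and $c=\varphi(x_0)/x_0^p$ as before. At $x_0$ we have $z=z^\sigma=1/m$ and $t^\sigma=\varphi(t)$. Since $\delta z^k=ktz^k$ and $\delta^2z^k=(k^2t^2-54kz)z^k$, evaluating \eqref{exact} at $x_0$ gives the identity.

If $p\nmid P(t)$, then \eqref{lam} is \eqref{key} at $x_0$. Suppose that $p\mid P(t)$. By Lemma \ref{L22} and \eqref{key}, at $x_0$ we have
\begin{equation}\label{ss}
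\beta\,\delta P\equiv-\beta\gamma\equiv1,\qquad \delta\beta\equiv-\rho,\qquad \beta^3t^p\equiv-6H_p(t)\pmod p .
\end{equation}
Apply $\delta$ to \eqref{key}, evaluate at $x_0$ and multiply by $\beta$. This yields
\[
\Lambda_0\equiv\beta\,\delta H_p-\tfrac12\rho\beta^3t^p\equiv\frac{\delta H_p}{\delta P}+3\rho H_p(t)\pmod p .
\]
As $\delta=-54z\,d/dt$, this is \eqref{lam}. Finally, $n=1$ gives \eqref{main}, since $A_1=12$.
\end{proof}

\begin{theorem}\label{T42}
Let $(m,D)$ be in \eqref{table}, $p\nmid m$ and $\ls{-D}p=1$. Put
\[
w=\begin{cases}u^2-2p&\text{if $t\in\Z_p$ and so }4p=u^2+Dv^2,\\
2p-3u^2&\text{if $t\notin\Z_p$ and so }4p=3u^2+\frac D3v^2.\end{cases}
\]
Then
\[
S_p(m)\equiv w-\frac{p^2}w+\frac{12p^3H_p(t)}{mP(t)}\pmod{p^4}.
\]
Moreover $\alpha^2$ is the unit root of $Z^2-wZ+p^2$, and for all $n\ge1$,
\[
\frac{m^n\bigl(S_{np}(m)-\alpha^2S_n(m)\bigr)}{(np)^3A_n}\equiv\Xi(t)\pmod{npW}.
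\]
\end{theorem}

\begin{proof}
Since $P(-t)=\ls p3P(t)$, the functions $H_p/P$ and $\Xi$ are even, so the sign of $t$ does not matter. By Theorem \ref{T31}(ii), $\beta=0$, $\alpha$ is a unit, and $\alpha^2+p^2\alpha^{-2}=w$. Hence $\alpha^2\equiv w-p^2/w\pmod{p^4}$. By Theorem \ref{T22}, $\Lambda_0=\Xi(t)$ at this point. Now apply Theorem \ref{T41}.
\end{proof}

\begin{remark}
Taking $n=p^r$ with $r\to\infty$ expresses $\Xi(t)$ as a limit of binomial sums. By \eqref{Xi}, $\Xi(t)$ is a combination of CM values of the $p$-adic Eisenstein series of weight $-2$. Katz's $p$-adic Hecke $L$-values \cite{K2} are built from values of this kind.
\end{remark}

\begin{corollary}
Let $p\equiv1,2,4,8\pmod{15}$. Put $w=4x^2-2p$ if $p=x^2+15y^2$, and $w=2p-12x^2$ if $p=3x^2+5y^2$. Then
\[
2\sum_{k=0}^{p-1}\frac{\binom{2k}k^2\binom{3k}k}{(-27)^k}+25\sum_{k=0}^{p-1}\frac{\binom{2k}k^2\binom{3k}k}{15^{3k}}\equiv27\Bigl(w-\frac{p^2}w\Bigr)\pmod{p^4}.
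\]
\end{corollary}

\begin{proof}
Let $t=\pm\sqrt5$ and $t_1=11t/25$. These belong to $m=-27$ and $m=15^3$, and Theorem \ref{T42} has the stated $w$ in both cases.

In the order of discriminant $-15$, the numbers $(3\pm\sqrt{-15})/2$ generate $\mathfrak p_3\mathfrak p_2$ and $\mathfrak p_3\bar{\mathfrak p}_2$, where $\mathfrak p_l$ has norm $l$. Also $\sqrt{-3}\,\Omega_t=\mathfrak p_3\Omega_{-t}$. Hence two of the three lattices containing $\Omega_t$ with index $2$ are $\mu_\pm^{-1}\Omega_{-t}$, where
\[
\mu_\pm=\frac{3\pm\sqrt{-15}}{2\sqrt{-3}},\qquad \mu_+^{-2}+\mu_-^{-2}=\frac14 .
\]
V\'elu's formulas for the point $(\frac{3-2t}{12},0)$ show that the third is $\Omega_{t_1}/\sqrt5$.

These three lattices cover $\frac12\Omega_t$, and any two of them meet in $\Omega_t$. Since $h_k(t)$ is a fixed multiple of the sum of $\zeta^{-k}$ over the nonzero $\zeta\in\Omega_t$, we get
\[
(2^k+2)h_k(t)=(\mu_+^k+\mu_-^k)h_k(-t)+5^{k/2}h_k(t_1).
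\]
By \eqref{der}, $P(t)$ is the Hasse invariant of $(C_t,\omega)$. This invariant is unchanged by an isogeny of degree $2$ that preserves the differential, so
\[
P(t)\equiv\mu_\pm^{p-1}P(-t)\equiv5^{(p-1)/2}P(t_1)\pmod p .
\]
Take $k=p-3$ and put $f=h_{p-3}/P$. Then $\frac94f(t)\equiv\frac14f(-t)+\frac15f(t_1)\pmod p$.

Add this congruence for the two signs of $t$. As $H_p(t)/P(t)=30(f(t)+f(-t))$, we obtain $H_p(t_1)/P(t_1)\equiv10H_p(t)/P(t)\pmod p$. Since $-\frac2{27}+\frac{25\cdot10}{15^3}=0$, the terms with $H_p$ in Theorem \ref{T42} cancel.
\end{proof}

\begin{theorem}\label{T43}
Let $(m,D)$ be in \eqref{table}, $p\nmid m$ and $\ls{-D}p=-1$. Then
\[
S_p(m)\equiv p^2\beta^2\Bigl(\varphi(s)^2-\frac6m\Bigr)+\frac{2p^3\bigl(18H_p'(t)+smH_p(t)\bigr)}{3mP'(t)}\pmod{p^4},
\]
where
\[
\frac1\beta\equiv\sum_{k=0}^{p-1}\Bigl(\frac{1+t}2k-s\Bigr)\binom{2k}k\binom{3k}k\Bigl(\frac{1-t}{54}\Bigr)^k\pmod{p^2}.
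\]
\end{theorem}

\begin{proof}
By \eqref{ss}, $\beta\equiv-m/(54P'(t))\pmod p$. The first congruence now follows from Theorem \ref{T31}(i) and Theorem \ref{T41}. From $\alpha\rho-\beta\gamma=1$ and $\rho=-s\beta$ we get $1/\beta=-\gamma-s\alpha$. By Corollary \ref{C21}, this is congruent to $\delta T-sT$ modulo $p^2$.
\end{proof}

\begin{corollary}\label{C42}
Let $p\equiv2\pmod3$, and let $\sqrt[3]4$ be the cube root of $4$ in $\Z_p$. Then
\begin{align*}
S_p(-192)&\equiv\frac{p^2}{12}\,\Gamma_p\bigl(\tfrac13\bigr)^6-p^3\,\frac{3H_p'(5/4)+4H_p(5/4)}{48P'(5/4)}\pmod{p^4},\\
S_p(108)&\equiv-\frac{\sqrt[3]4}{18}\,p^2\,\Gamma_p\bigl(\tfrac13\bigr)^6+\frac{p^3H_p'(0)}{9P'(0)}\pmod{p^4}.
\end{align*}
\end{corollary}

\begin{proof}
The curve $C_{5/4}$ is $Y^2=4X^3+\frac1{64}$. Its second eigenline is spanned by $X\omega=\eta+\frac18\omega$. So $s=-\frac18$ and $\Phi\omega=p\beta X\omega$.

We compute $\beta$ by Katz's method \cite{K3}. Expansion at the point $(0,\frac18)$ maps $H^1_{\rm dR}$ to $W[[X]]dX/dW[[X]]$ and carries $\Phi$ to $X\mapsto X^p$. There $\omega=\sum_nu_nX^{n-1}dX$ with $u_{3k+1}=8\binom{2k}k(-64)^k$. Hence $u_n\equiv\beta u_{pn-1}\pmod{nW}$.

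Take $n=p^{2r}=3k+1$, so that $pn-1=3k'+1$ with $k'=pk+\frac{p-2}3$. The base $p$ digits of $k$ alternate between $\frac{2p-1}3$ and $\frac{p-2}3$, so $u_n$ has valuation $r$ by Kummer's theorem. Therefore
\[
\frac1\beta=\lim_{r\to\infty}\frac{u_{pn-1}}{u_n}
=\pm\lim_{r\to\infty}\frac{64^{k'-k}\,\Gamma_p(2k'+1)}{\Gamma_p(k'+1)^2}
=\pm\frac{\Gamma_p(-\frac13)}{4\Gamma_p(\frac13)^2}
=\pm\frac3{4\Gamma_p(\frac13)^3}.
\]
Theorem \ref{T43} now gives the first congruence.

Let $\mu^2=-3/\sqrt[3]4$. V\'elu's formulas for the point $(\mu^2/12,0)$ give a $2$-isogeny $C_{5/4}\to C_0$. It pulls the classes $\omega$ and $\eta$ back to $\mu\omega$ and $2\mu^{-1}X\omega$. So $s=0$ for $C_0$. Since $\varphi(\mu)=\pm\mu$, the entry $\beta$ of $C_0$ is $\pm\mu^2/2$ times that of $C_{5/4}$. Its square is therefore $\sqrt[3]4\,\Gamma_p(\frac13)^6$, and Theorem \ref{T43} gives the second congruence.
\end{proof}

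\begin{remark}
The terms with $H_p$ cannot be omitted. Direct summation gives $S_7(108)\equiv149\pmod{7^4}$ and $S_{11}(108)\equiv86\cdot11^2\pmod{11^4}$. These agree with Theorem \ref{T42} and Corollary \ref{C42}, in which those terms are $4\cdot7^3$ and $2\cdot11^3$.
\end{remark}

\begin{remark}
If $m-108$ has odd valuation, then $t\notin W$. Theorems \ref{T21} and \ref{T22} are statements about functions and still apply at such a point, but the values of $\alpha$ and $\beta$ are then not given by \eqref{frob}. An evaluation of $S_p(m)$ modulo $p^5$ would require $\Lambda_1$ modulo $p^2$, for which we have found no closed form.
\end{remark}

\end{document}
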